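\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathabx}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Fz}{\mathbb{F}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\mfP}{\mathfrak P}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Ch}[1]{\widecheck{G}_{#1}}
\newcommand{\HomLl}{\Hom_{L\textup{-series}}(\Ch{K}[l],\Ch{K'}[l])}
\newcommand{\HomPl}{\Hom^\delta_{\mathcal P}(\Ch{K}[l],\Ch{K'}[l])}

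\begin{document}

\title[$L$-series and homomorphisms: a short proof]{A short proof of Smit's theorem on $L$-series and homomorphisms of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11R42, 11R32}
\keywords{$L$-series, arithmetic equivalence, Kummer theory}

\begin{abstract}
Smit proved that, for a large prime $l$, the embeddings of a number field $K$ into a number field $K'$ correspond bijectively to the homomorphisms between their groups of $l$-torsion characters under which each $L$-series divides that of its image. We give a short proof that constructs no map between prime ideals and uses neither class field theory nor the Chebotarev density theorem. It works for every prime $l \geq [K':\Qz]$, whereas the original bound is the square of the degree of the common Galois closure.
\end{abstract}

\maketitle

\section*{Introduction}
Two nonisomorphic number fields can share their zeta function, as Ga{\ss}mann observed \cite{gassmann}, and even their adele ring \cite{komatsu}. They cannot share their absolute Galois group: by the theorem of Neukirch and Uchida \cite{neukirch,uchida}, every isomorphism between two such groups comes from the fields.

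The abelian characters of the Galois group are already enough, provided that one remembers their $L$-series. This was shown by Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS}; see \cite{zheng} for a recent version with restricted ramification. Extending work of Dalla Torre on quadratic characters, Smit recovered all isomorphisms between two number fields from the characters of any one prime order \cite{smitiso}. He then treated arbitrary homomorphisms \cite{smithom}, by means of the following notion. Write $\Ch{K}$ for the group of Dirichlet characters of $K$, and $L(\chi,s) = \prod_p L_p(\chi,p^{-s})^{-1}$ for the Euler product of $\chi \in \Ch{K}$ over the rational primes.

\begin{definition*}
For $\chi \in \Ch{K}$ and $\chi' \in \Ch{K'}$, the series $L(\chi,s)$ \emph{divides} $L(\chi',s)$ when $L_p(\chi,T) \mid L_p(\chi',T)$ in $\Cz[T]$ for all $p$.
\end{definition*}

Let $\HomLl$ consist of those homomorphisms $\psi$ between the $l$-torsion subgroups for which $L(\chi,s)$ always divides $L(\psi(\chi),s)$. We prove the following.

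\begin{theoremA}\label{thm:A}
For number fields $K$, $K'$ and a prime number $l \geq [K':\Qz]$, the natural map
\[
\Omega\colon \Hom(K,K') \longrightarrow \HomLl
\]
is bijective.
\end{theoremA}

The main result of \cite{smithom} is this statement for $l > d^2$, where $d$ is the degree of the Galois closure of $KK'$ over $\Qz$. As $d \geq [K':\Qz]$, it is contained in Theorem~\ref{thm:A}. For $K = \Qz$ and a quintic field $K'$ with group $S_5$, for instance, the condition $l > 14400$ becomes $l \geq 5$.

Smit's proof fixes a prime of $K$ and finds, by induction on the number of characters, a prime of $K'$ that matches it for all characters at once. The resulting map of primes is then compared with the elements of a Galois group by a density estimate. A final descent uses the Grunwald--Wang theorem and lemmas from \cite{smitiso}.

We fix the character instead. Restrict $\chi$ and $\psi(\chi)$ to a Galois number field $N$. At almost every prime of $N$, the character $\chi$ takes the same value as one of the $[K':\Qz]$ conjugates of $\psi(\chi)$. Distinct $l$-torsion characters agree at only a proportion $1/l$ of the primes, so $\chi$ \emph{equals} one of these conjugates. An $\Fz_l$-vector space is not a union of $l$ proper subspaces, so the same conjugation works for all $\chi$. Testing this identity on a single character, made from an $l^{\text{th}}$ root, yields the embedding. The only analytic input is the density of completely split primes.

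Several ingredients are taken from earlier work. The comparison of zeros of local factors is \cite[Lemma 5.5]{smithom}, and the density $1/l$ is also used in \cite[Lemma 5.10]{smithom}. The fact about subspaces is classical, and a form of it underlies \cite[Lemma 5.6]{smithom}, where it is applied one prime at a time. Our last step plays the role of \cite[Lemmas 4.3 and 4.4]{smithom}. Characters whose stabiliser singles out a subfield go back to de Smit \cite[\S\S 9--10]{CdSLMS}. In his proof of the Neukirch--Uchida theorem, Solomatin \cite{solomatin}, building on a construction of Pintonello, avoids the Grunwald--Wang theorem by Kummer theory at a completely split prime, as we do in Lemma~\ref{lem:test}. What we add is the direct passage from local factors to an identity of characters. This removes the map of primes and gives the smaller bound. No result of these papers is assumed below.

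\section{Preliminaries}
All number fields lie in a fixed algebraic closure $\overline{\Qz}$. For a number field $F$ we put $G_F = \Gal(\overline{\Qz}/F)$. A prime of $F$ is a maximal ideal $\mfp$ of $\cO_F$, and $f_\mfp$ is its inertia degree over $\Qz$.

\subsection*{Dirichlet characters}
The group $\Ch{F}$ consists of the continuous homomorphisms $\chi\colon G_F \to \Cz^\times$. Its $l$-torsion subgroup $\Ch{F}[l]$ is a vector space over $\Fz_l$. The number $\chi(\mfp)$ is the value of $\chi$ on a Frobenius element if $\chi$ is unramified at $\mfp$, and is $0$ otherwise. Thus $(\chi_1\chi_2)(\mfp) = \chi_1(\mfp)\chi_2(\mfp)$ as soon as one of the two factors is unramified at $\mfp$. The local factors of the $L$-series are
\[
L_p(\chi,T) = \prod_{\mfp \mid p}\big(1-\chi(\mfp)T^{f_\mfp}\big).
\]

A homomorphism of number fields $\tau\colon F \to E$ induces a homomorphism
\[
\tau_*\colon \Ch{F} \to \Ch{E}, \qquad (\tau_*\chi)(x) = \chi(\tilde\tau^{-1}x\tilde\tau) \quad (x \in G_E),
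\]
where $\tilde\tau \in G_\Qz$ is any extension of $\tau$. We have $(\sigma\tau)_* = \sigma_*\tau_*$, and an inclusion induces restriction of characters. If $\mfq$ is a prime of $E$ and $\chi$ is unramified at $\mfp = \tau^{-1}(\mfq)$, then
\begin{equation}\label{eq:frob}
(\tau_*\chi)(\mfq) = \chi(\mfp)^{f_\mfq/f_\mfp}.
\end{equation}
When $\tau$ is an isomorphism, this holds at the ramified primes too. The map $\Omega$ of Theorem~\ref{thm:A} sends $\tau$ to $\tau_*$, restricted to the $l$-torsion.

\subsection*{Density and transfer}
Density means Dirichlet density. If a set of primes has density zero, then so does the set of primes above it in a finite extension. We use two textbook facts about a finite Galois extension $E/F$ with group $H$.
\begin{itemize}
\item[(D)] The primes of $F$ that split completely in $E$ have density $1/[E:F]$, and the primes of $E$ above them have density one \cite[Ch.\ VII, \S 13]{ant}. This needs only the simple poles of $\zeta_E$ and $\zeta_F$ at $s=1$.
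\item[(T)] The group-theoretic transfer is a continuous homomorphism $\Ver\colon G_F \to G_E^{\mathrm{ab}}$, and $\Ver(x) = \prod_{h \in H}\tilde h^{-1}x\tilde h$ for $x \in G_E$ \cite[Ch.\ VII, \S 8]{serre}. Hence, for $\kappa \in \Ch{E}[l]$, the character $\kappa\circ\Ver \in \Ch{F}[l]$ restricts to $\prod_{h\in H}h_*\kappa$ on $G_E$.
\end{itemize}

\section{Main theorem}
The full form of Smit's theorem involves a third set, which our argument handles at the same time.

\begin{definition}
A homomorphism $\psi\colon \Ch{K}[l] \to \Ch{K'}[l]$ belongs to $\HomPl$ if there is a density one set $\cS$ of unramified primes of $K$ of inertia degree one with the following property. Each $\mfp \in \cS$ admits a prime $\phi(\mfp)$ of $K'$, above the same rational prime, such that
\[
\psi(\chi)(\phi(\mfp)) = \chi(\mfp)^{f_{\phi(\mfp)}}
\]
whenever $\chi \in \Ch{K}[l]$ is unramified at $\mfp$.
\end{definition}

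\begin{theorem}\label{thm:main}
Let $K$, $K'$ be number fields and $l \geq [K':\Qz]$ a prime number. Then $\Omega$ is injective, and
\[
\Omega\big(\Hom(K,K')\big) = \HomLl = \HomPl.
\]
\end{theorem}

This gives Theorem~\ref{thm:A}. It also gives \cite[Thm.\ 2.2]{smithom}, whose three maps are $\Omega$, the identity and $\Omega^{-1}$. Section~\ref{sec:restriction} contains two lemmas on the maps $\tau_*$, Section~\ref{sec:proofs} proves the theorem, and Section~\ref{sec:counter} shows that it can fail for $l = [K':\Qz]-1$.

\section{Properties of the restriction map}\label{sec:restriction}
In this section and the next, $N$ is the Galois closure over $\Qz$ of $KK'(\zeta_l)$, where $\zeta_l$ is a primitive $l^{\text{th}}$ root of unity. We put $G = \Gal(N/\Qz)$ and $H = \Gal(N/K)$, and write $\iota\colon K \to N$ for the inclusion. The first lemma is the easy direction, with the same proof as in \cite[\S 4]{smithom}.

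\begin{lemma}\label{lem:easy}
For every $\tau \in \Hom(K,K')$, the map $\Omega(\tau)$ lies both in $\HomLl$ and in $\HomPl$.
\end{lemma}

\begin{proof}
For each prime $\mfp$ of $K$ choose a prime $\mfq = \phi(\mfp)$ of $K'$ with $\tau^{-1}(\mfq) = \mfp$. The second assertion is then \eqref{eq:frob}. The polynomial $1-\chi(\mfp)T^{f_\mfp}$ divides $1-(\tau_*\chi)(\mfq)T^{f_\mfq}$, by \eqref{eq:frob} if $\chi(\mfp) \neq 0$ and trivially otherwise. As $\phi$ is injective, the first assertion follows by multiplying over $\mfp \mid p$.
\end{proof}

\begin{lemma}\label{lem:test}
There is a character $\chi_0 \in \Ch{K}[l]$ such that every $g \in G$ with $g_*\iota_*\chi_0 = \iota_*\chi_0$ lies in $H$.
\end{lemma}

\begin{proof}
By (D), some rational prime $p \neq l$ splits completely in $N$. Fix a prime $\mfP \mid p$ of $N$; its conjugates $g\mfP$, for $g \in G$, are distinct. By the Chinese remainder theorem, some $a \in \cO_N$ has valuation $1$ at $\mfP$ and valuation $0$ at the other primes above $p$. As $\zeta_l \in N$, the extension $N(\sqrt[l]{a})/N$ is cyclic of degree $l$. Among the primes above $p$ it is ramified exactly at $\mfP$.

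Let $\kappa \in \Ch{N}[l]$ be a character cutting out this extension, and put $\chi_0 = \kappa\circ\Ver \in \Ch{K}[l]$. By (T) we have $\iota_*\chi_0 = \prod_{h\in H}h_*\kappa$. Among the primes above $p$, the factor $h_*\kappa$ is ramified exactly at $h\mfP$. Hence $\iota_*\chi_0$ is ramified at $g\mfP$ if and only if $g \in H$. In particular it is ramified at $\mfP$, so $g_*\iota_*\chi_0$ is ramified at $g\mfP$ for every $g \in G$. The two characters can therefore be equal only if $g \in H$.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{The map $\Omega$ is injective}
Suppose that $\Omega(\tau_1) = \Omega(\tau_2)$, and extend $\tau_i$ to $g_i \in G$. The restriction of $(\tau_i)_*\chi_0$ to $G_N$ is $(g_i)_*\iota_*\chi_0$, so $g_2^{-1}g_1$ fixes $\iota_*\chi_0$. Lemma~\ref{lem:test} gives $g_2^{-1}g_1 \in H$, that is, $\tau_1 = \tau_2$. \qed

\subsection{The map $\Omega$ is surjective}
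We make the same count twice, once for primes and once for vectors.

\begin{lemma}\label{lem:cover}
Let $1 \leq m \leq l$.
\begin{enumerate}
\item Let $\theta_1,\dots,\theta_m \in \Ch{N}[l]$. If each prime $\mfP$ in a set of density one satisfies $\theta_i(\mfP) = 1$ for some $i$, then one of the $\theta_i$ is trivial.
\item If an $\Fz_l$-vector space $V$ is the union of subspaces $V_1,\dots,V_m$, then one of the $V_i$ equals $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose not. Then $A_i = \{\mfP : \theta_i(\mfP) = 1\}$ is the set of primes that split completely in a cyclic extension of degree $l$, and has density $1/l$ by (D). Applying (D) to the composite of these extensions, we see that $\bigcap A_i$ has a density $\varepsilon > 0$. The upper density of $\bigcup A_i$ is therefore at most $\varepsilon + l(1/l-\varepsilon) < 1$, a contradiction.

(2) Suppose not. Choose $v_i \in V \setminus V_i$ for each $i$, and let $W$ be the finite space spanned by the $v_i$. Each $W \cap V_i$ is a proper subspace of $W$. Their union thus has at most $1 + l(|W|/l-1) < |W|$ elements, a contradiction.
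\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ lie in $\HomLl$ or in $\HomPl$. In view of Lemma~\ref{lem:easy} and the injectivity of $\Omega$, it remains to find $\tau$ with $\psi = \Omega(\tau)$. For each of the $m = [K':\Qz] \leq l$ embeddings $\sigma\colon K' \to N$, consider the $\Fz_l$-linear map
\[
\Delta_\sigma\colon \Ch{K}[l] \to \Ch{N}[l], \qquad \Delta_\sigma(\chi) = \sigma_*\psi(\chi)\cdot(\iota_*\chi)^{-1}.
\]

\smallskip\noindent\textbf{Step 1: every $\chi$ lies in the kernel of some $\Delta_\sigma$.}
Fix $\chi \in \Ch{K}[l]$. Let $\mfP$ be a prime of $N$ above a rational prime $p$ that splits completely in $N$, and suppose that $\chi$ is unramified at $\mfp = \mfP \cap K$. If $\psi \in \HomPl$, suppose also that $\mfp \in \cS$. The primes $\mfP$ subject to these conditions have density one.

All primes of $K$, $K'$ and $N$ above $p$ have inertia degree one, and some prime $\mfq \mid p$ of $K'$ satisfies
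\[
\psi(\chi)(\mfq) = \chi(\mfp) \neq 0.
\]
Indeed, for $\psi \in \HomLl$ the linear polynomial $1-\chi(\mfp)T$ divides $\prod_{\mfq\mid p}(1-\psi(\chi)(\mfq)T)$, and for $\psi \in \HomPl$ we take $\mfq = \phi(\mfp)$. As $G$ is transitive on the primes of $N$ above $p$, we have $\mfq = \sigma^{-1}(\mfP)$ for some $\sigma$. Then $\Delta_\sigma(\chi)(\mfP) = 1$ by \eqref{eq:frob}. By Lemma~\ref{lem:cover}(1), one of the $m$ characters $\Delta_\sigma(\chi)$ is trivial.

\smallskip\noindent\textbf{Step 2: construction of $\tau$.}
By Step 1 and Lemma~\ref{lem:cover}(2), one of the $m$ kernels is all of $\Ch{K}[l]$. So there is an embedding $\sigma$ with
\begin{equation}\label{eq:key}
\sigma_*\psi(\chi) = \iota_*\chi \qquad \text{for all } \chi \in \Ch{K}[l].
\end{equation}
Every $g \in \Gal(N/\sigma(K'))$ satisfies $g\sigma = \sigma$. It therefore fixes $\sigma_*\psi(\chi_0) = \iota_*\chi_0$, and lies in $H$ by Lemma~\ref{lem:test}. Hence $K \subseteq \sigma(K')$, which means that $\iota = \sigma\tau$ for some $\tau \in \Hom(K,K')$.

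\smallskip\noindent\textbf{Step 3: $\psi = \Omega(\tau)$.}
Let $\chi \in \Ch{K}[l]$ and put $\xi = \psi(\chi)(\tau_*\chi)^{-1}$. By \eqref{eq:key} we have $\sigma_*\xi = 1$. As $G_N$ is normal in $G_\Qz$, this says that $\xi$ is trivial on $G_N$, so $\xi$ is a character of $\Gal(N/K')$. Since $K$ embeds in $K'$, we have $N = M(\zeta_l)$, where $M$ is the Galois closure of $K'$ over $\Qz$. Now $[N:M]$ divides $l-1$ and $[M:K']$ divides $(m-1)!$, so $[N:K']$ is prime to $l$. As $\xi^l = 1$, we conclude that $\xi = 1$.
\end{proof}

\section{A counterexample for small $l$}\label{sec:counter}
For each prime $l \geq 5$, Smit gives a field $K'$ of degree $(l-1)!$ for which $\Omega$ is not surjective, with $K = \Qz$ \cite[\S 6]{smithom}. His idea is to twist the restriction map by a fixed character. The same idea works for $l = 2$ and a cubic field, so the hypothesis of Theorem~\ref{thm:A} cannot be weakened to $l \geq [K':\Qz]-1$. We do not claim that the bound is optimal for odd $l$. The example uses the Hilbert class field, and plays no part in the proof above.

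Let $K'$ be a cyclic cubic field of even class number; such fields exist \cite{uchidacubic}. A character of order two of the class group gives an everywhere unramified character $\eta \in \Ch{K'}$ of order two. For each rational prime $p$, the principal ideal $p\cO_{K'}$ is a product of one or three primes, counted with multiplicity. The values $\pm 1$ of $\eta$ at these primes have product $1$, so $\eta(\mfq) = 1$ for some $\mfq \mid p$.

Let $\tau$ be the only homomorphism $\Qz \to K'$, and let $c \in G_\Qz$ be a complex conjugation. Define a homomorphism $\psi\colon \Ch{\Qz} \to \Ch{K'}$ by
\[
\psi(\chi) = \begin{cases} \tau_*\chi & \text{if } \chi(c) = 1,\\ \eta\cdot\tau_*\chi & \text{if } \chi(c) = -1.\end{cases}
\]
If $\chi$ is unramified at $p$, the prime $\mfq$ just found contributes the factor $1-(\chi(p)T)^{f_\mfq}$ to $L_p(\psi(\chi),T)$, and this is a multiple of $L_p(\chi,T) = 1-\chi(p)T$. If $\chi$ is ramified at $p$, then $L_p(\chi,T) = 1$. So $L(\chi,s)$ divides $L(\psi(\chi),s)$ for all $\chi$. Yet $\psi$ and $\tau_*$ differ on the quadratic character of $\Qz(i)/\Qz$.

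Since $\psi$ is defined on all of $\Ch{\Qz}$, the analogue of Theorem~\ref{thm:A} for the full character groups is false as well. This answers a question left open in the introduction of \cite{smithom}.

\end{document}
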